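\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{note}{Note}[section]
\newtheorem{step}{Step}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ord}{\operatorname{ord}}

\title{On axial algebras of Monster type\\ spanned by their axes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Primitive axial algebras of Monster type $(\xi,\eta)$ are studied with any number of generators and with no bilinear form assumed. For the type $(\frac14,\frac1{32})$ in characteristic $0$, the projection of a product of two axes onto a third axis is shown to be symmetric in the three axes. It follows that every algebra of this type spanned by its axes has a Frobenius form. The same results are proved for the generic type, where the algebras spanned by their axes are classified: they are the direct sums of two Matsuo algebras, with parameters $\xi$ and $\eta$.
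\end{abstract}

\section{Introduction}

In \cite{S}, S.\ Sakuma showed that two Ising vectors of a Griess algebra generate one of the nine Norton--Sakuma algebras. A.\ A.\ Ivanov \cite{I} made the properties behind this result into the axioms of Majorana algebras, and the theorem was proved from these axioms in \cite{IPSS}. J.\ I.\ Hall, F.\ Rehren and S.\ Shpectorov \cite{HRS1} then introduced axial algebras, whose definition involves a fusion rule but no bilinear form.

Rehren \cite{R} allowed the eigenvalues $\frac14,\frac1{32}$ to vary, which gives the rule of Table \ref{rule}. The resulting algebras are said to be of Monster type $(\xi,\eta)$, or of Majorana type. T.\ Yabe \cite{Y} classified the $2$-generated ones admitting a flip, apart from a case in characteristic $5$ that was settled in \cite{FM}. C.\ Franchi, M.\ Mainardis and Shpectorov \cite{FMS} classified the $2$-generated algebras, assuming neither a flip nor a form, for the Monster's own type $(\frac14,\frac1{32})$ in characteristic $0$ and for the generic type.

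\begin{table}[h]
\centering
\begin{tabular}{c|ccc}
$\star$&$0$&$\xi$&$\eta$\\ \hline
$0$&$0$&$\xi$&$\eta$\\
$\xi$&$\xi$&$\{0,1\}$&$\eta$\\
$\eta$&$\eta$&$\eta$&$\{0,1,\xi\}$
\end{tabular}
\caption{The fusion rule. The $1$-eigenspace is spanned by the axis.}
\label{rule}
\end{table}

For an arbitrary number of generators, the model is the theory of Jordan type, where only one of $\xi,\eta$ occurs as an eigenvalue. If that eigenvalue is not $\frac12$, the algebras come from $3$-transposition groups \cite{HRS2}. For every value, they have a Frobenius form, by a theorem of Hall, Y.\ Segev and Shpectorov \cite{HSS}. Algebras of Jordan type are spanned by their axes, and the theory relies on this.

In Monster type, being spanned by axes is a restriction, and the algebras satisfying it are called \emph{$1$-closed}. The Griess algebra of the Monster is one of them. I.\ Gorshkov and Shpectorov ask whether every $1$-closed algebra has a Frobenius form, and they ask for classifications of the $1$-closed and of the generic algebras \cite[Problems 5.16, 5.15 and 5.11]{GS}. As recorded in \cite{MSZ}, no general existence theorem for the form has been available in Monster type.

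The purpose of this paper is to answer the first question affirmatively for the type $(\frac14,\frac1{32})$ in characteristic $0$ and for the generic type, and to classify all $1$-closed algebras of generic type. The basic result is the identity
\[
\varphi_a(by)=\varphi_b(ay),
\]
where $\varphi_a$ is the projection onto an axis $a$. It holds for any two axes $a,b$ and any element $y$, whether or not the algebra is $1$-closed.

The difficulty lies in the eigenvalues $0$ and $\xi$. In Jordan type, their eigenspaces are separated by an automorphism, which makes them orthogonal. In Monster type there is no such automorphism of the whole algebra. We work instead in the dual space, with analogues of the invariant element $ab-\eta(a+b)$ used in \cite{IPSS,R,Y}. A failure of the identity would produce functionals whose eigenvalues are incompatible with the subalgebra generated by $a$ and $b$. The classification then follows by treating $\xi$ and $\eta$ as infinitesimals.

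Section 2 sets up the action on the dual space. Section 3 lists the algebras that we need. Section 4 states the theorems and divides their proof into steps, which are carried out in Section 5.

\section{Axial algebras of Monster type}

Let $\F$ be a field of characteristic $0$, and let $\xi,\eta\in\F\setminus\{0,1\}$ be distinct. Let $M$ be a commutative $\F$-algebra, of any dimension.

\subsection{Axes and Frobenius forms}

Put $M(a,\mu)=\{y\in M\mid ay=\mu y\}$. A nonzero idempotent $a$ is an \emph{axis} if
\[
M=M(a,1)\oplus M(a,0)\oplus M(a,\xi)\oplus M(a,\eta),\qquad M(a,1)=\F a,
\]
and the eigenspaces multiply according to Table \ref{rule}. Thus all axes are primitive. An algebra generated by axes is an \emph{axial algebra of Monster type $(\xi,\eta)$}. It is \emph{$1$-closed} if it is spanned by axes.

For an axis $a$, let $\varphi_a(y)a$ be the component of $y$ in $M(a,1)$. The \emph{Miyamoto involution} $\tau_a$ is the automorphism that is $-1$ on $M(a,\eta)$ and $1$ on the other eigenspaces. The fixed subalgebra of $\tau_a$ has an automorphism $\sigma_a$ that is $-1$ on $M(a,\xi)$ and $1$ on $M(a,1)\oplus M(a,0)$.

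A \emph{Frobenius form} is a nonzero bilinear form with $(xy,z)=(x,yz)$. For such a form the eigenspaces of an axis $a$ are orthogonal, and $(a,y)=(a,a)\varphi_a(y)$.

\subsection{The action on the dual space}

For $x\in M$ and $f\in M^*$, define $xf\in M^*$ by $(xf)(y)=f(xy)$. An automorphism $\gamma$ acts by $(\gamma f)(y)=f(\gamma^{-1}y)$. Then $\gamma(xf)=(\gamma x)(\gamma f)$ and $\gamma\varphi_a=\varphi_{\gamma a}$. We write $M^*(a,\mu)$ for the eigenspaces of $a$ on $M^*$.

\begin{lemma}\label{dual}
Let $a$ be an axis.
\begin{itemize}
\item[\rm(1)] $M^*$ is the direct sum of the four spaces $M^*(a,\mu)$. We have $M^*(a,1)=\F\varphi_a$, and the component of $f$ in this space is $f(a)\varphi_a$. The map $\tau_a$ is $-1$ on $M^*(a,\eta)$ and $1$ on the other three spaces.
\item[\rm(2)] If $x\in M(a,0)$, then $x$ preserves each $M^*(a,\mu)$, and $x\varphi_a=0$.
\item[\rm(3)] If $x\in M(a,\xi)$, then $x$ maps each of $M^*(a,1)\oplus M^*(a,0)$ and $M^*(a,\xi)$ into the other.
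\item[\rm(4)] If $x\in M(a,\eta)$, then $x\varphi_a\in M^*(a,\eta)$.
\end{itemize}
\end{lemma}
\begin{proof}
The space $M^*(a,\mu)$ consists of the functionals vanishing on $M(a,\nu)$ for all $\nu\ne\mu$. This gives (1), and (2)--(4) follow by transposing the rows of Table \ref{rule}.
\end{proof}

\begin{lemma}\label{scalar}
Let $a$ be an axis and $k\in M^*(a,\xi)$. If $x\in M$ is fixed by $\tau_a$ and $xk\in\F k$, then $(ax)k=\xi\varphi_a(x)k$.
\end{lemma}
\begin{proof}
Write $x=\varphi_a(x)a+x_0+x_\xi$ with $x_\mu\in M(a,\mu)$. The functionals $xk$, $ak$ and $x_0k$ lie in $M^*(a,\xi)$, so $x_\xi k$ does too. By Lemma \ref{dual}(3), $x_\xi k=0$. Now use $ax=\varphi_a(x)a+\xi x_\xi$.
\end{proof}

\subsection{Functionals attached to two axes}\label{pair}

Let $a_0,a_1$ be axes with $\varphi_{a_0}(a_1)=\varphi_{a_1}(a_0)$, and let $B$ be the subalgebra they generate. As in \cite{Y}, extend them to a sequence of axes $(a_i)_{i\in\mathbb Z}$ such that $\tau_i=\tau_{a_i}$ sends $a_j$ to $a_{2i-j}$. Put $f_i=\varphi_{a_i}$.

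Let $W$ be the smallest subspace of $M^*$ that contains all $f_i$ and is stable under all $a_i$. It is stable under the $\tau_i$. An automorphism fixing every $a_i$ acts trivially on $W$.

\begin{lemma}\label{central}
If $z\in B$ and $za_i=\zeta a_i$ for all $i$, then $z$ acts on $W$ as the scalar $\zeta$.
\end{lemma}
\begin{proof}
We have $z-\zeta a_i\in M(a_i,0)$. By Lemma \ref{dual}(2), $z$ commutes with $a_i$ on $M^*$, and $zf_i=\zeta f_i$.
\end{proof}

Since $\tau_i$ negates $f_{i+1}-f_{i-1}$, this functional lies in $M^*(a_i,\eta)$. Hence
\[
t_i=a_if_{i\pm1}-\eta(f_i+f_{i\pm1})
\]
does not depend on the sign. We have $\tau_it_j=t_{2i-j}$ and
\begin{equation}\label{diff}
a_{i+1}f_i-a_if_{i+1}=t_{i+1}-t_i .
\end{equation}
Set $k_i=t_{i+1}+t_{i-1}-2t_i$.

\begin{lemma}\label{key}
We have $k_i\in M^*(a_i,\xi)$. If the sequence $(a_i)$ is periodic and all $k_i$ vanish, then all $t_i$ are equal.
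\end{lemma}
\begin{proof}
Decompose $a_{i+1}$ and $f_{i+1}$ with respect to $a_i$. By Lemma \ref{dual}, modulo $M^*(a_i,\xi)\oplus M^*(a_i,\eta)$,
\[
a_{i+1}f_i\equiv f_i(a_{i+1})f_i,\qquad a_if_{i+1}\equiv f_{i+1}(a_i)f_i .
\]
The two coefficients agree, so $t_{i+1}-t_i\in M^*(a_i,\xi)\oplus M^*(a_i,\eta)$. Adding its image under $\tau_i$ gives the first assertion. The second holds because a periodic arithmetic progression in characteristic $0$ is constant.
\end{proof}

\section{List of algebras}

In each $2$-generated algebra below, the sequence $(a_i)$ has period $n$. The distinct $a_i$ and the named extra vectors form a basis. The formulas remain true when $i\mapsto\pm i+j$ is applied to the indices and the extra vectors are kept fixed. We record only the products that we use; see \cite[Table 3]{IPSS} and \cite[Section 3]{Y}. For the cases we consider, each of these algebras has a nondegenerate symmetric Frobenius form with $(a_i,y)=f_i(y)$.

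\subsection{The algebras $2B$, $3C(\xi)$, $3C(\eta)$ and $3A$}

\begin{itemize}
\item $2B$: here $n=2$ and $a_0a_1=0$.
\item $3C(\xi)$: here $n=2$, there is an extra idempotent $w$, and $xy=\frac\xi2(x+y-z)$ whenever $\{x,y,z\}=\{a_0,a_1,w\}$. We have $f_0(a_1)=\frac\xi2$ and $(w,w)=1$.
\item $3C(\eta)$: here $n=3$, $a_0a_1=\frac\eta2(a_0+a_1-a_2)$ and $f_0(a_1)=\frac\eta2$.
\item $3A$: here $n=3$, there is an extra vector $q$ with $qy=\pi y$ for all $y\in B$, and
\[
a_0a_1=q+\tfrac{\xi-\eta}2(a_0+a_1+a_2)+\eta(a_0+a_1).
\]
The constants $\lambda=f_0(a_1)$ and $\pi$ are
\[
\lambda=\frac{3\xi^2+3\xi\eta-\xi-2\eta}{4(2\xi-1)},\qquad \pi=(1-\xi)\lambda-\frac{\xi+\eta}2 .
\]
\end{itemize}

\subsection{The algebras $4A$, $4B$, $5A$ and $6A$}\label{NS}

Let $(\xi,\eta)=(\frac14,\frac1{32})$. The number in the name is $n$, and $\Sigma$ denotes the sum of the $n$ axes. In each case we give an element $z$ with $za_i=\zeta a_i$ for all $i$. This property is checked directly from the listed products.

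\begin{itemize}
\item $4A$: we have $a_0a_2=0$, $f_0(a_1)=\frac1{32}$ and
\begin{align*}
a_0a_1&=\tfrac1{64}(3a_0+3a_1+a_2+a_3-3v),\\
a_0v&=\tfrac1{16}(5a_0-2a_1-a_2-2a_3+3v).
\end{align*}
Take $z=\frac45\Sigma+\frac25v$ and $\zeta=1$.
\item $4B$: the idempotents $a_0,a_2,w$ multiply as in $3C(\frac14)$, and
\[
a_0a_1=\tfrac1{64}(a_0+a_1-a_2-a_3+w).
\]
Take $z=\Sigma+\frac34w$ and $\zeta=\frac54$.
\item $5A$: we have
\begin{align*}
a_0a_1&=\tfrac1{128}(3a_0+3a_1-a_2-a_3-a_4)+w,\\
a_0a_2&=\tfrac1{128}(3a_0+3a_2-a_1-a_3-a_4)-w.
\end{align*}
Take $z=\Sigma$ and $\zeta=\frac{35}{32}$.
\item $6A$: the idempotents $a_0,a_3,w$ multiply as in $3C(\frac14)$. The axes $a_0,a_2$ generate $3A$, with $f_0(a_2)=\frac{13}{256}$, and
\begin{align*}
a_0a_1&=\tfrac1{64}(a_0+a_1-a_2-a_3-a_4-a_5+w)+\tfrac{45}{2048}u,\\
a_0a_2&=\tfrac1{32}(2a_0+2a_2+a_4)-\tfrac{135}{2048}u,\\
a_0u&=\tfrac19(2a_0-a_2-a_4)+\tfrac5{32}u .
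\end{align*}
Take $z=\Sigma+\frac34w+\frac9{16}u$ and $\zeta=\frac32$.
\end{itemize}

\subsection{Matsuo algebras}

A \emph{Fischer space} is a set $D$ with a family of $3$-element subsets, called lines, such that two points lie on at most one line and the following holds. For each point $p$, the permutation that interchanges the other two points of each line through $p$, and fixes all remaining points, maps lines to lines. These spaces correspond to $3$-transposition groups, whose classification was completed in \cite{CH}.

The \emph{Matsuo algebra} $M_\mu(D)$ has $D$ as a basis of idempotents. For distinct points, $ab=\frac\mu2(a+b-c)$ if $\{a,b,c\}$ is a line, and $ab=0$ if $a,b$ are not collinear. The points satisfy the Jordan fusion rule with eigenvalue $\mu$ \cite{HRS2}. So $M_\xi(D)\oplus M_\eta(D')$ is a $1$-closed algebra of Monster type $(\xi,\eta)$. We allow $D$ or $D'$ to be empty.

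\section{Main result}

We consider two cases.
\begin{itemize}
\item[(M)] $\F$ is any field of characteristic $0$, and $(\xi,\eta)=(\frac14,\frac1{32})$.
\item[(G)] $\F=\Q(\xi,\eta)$, with $\xi,\eta$ algebraically independent. This is the \emph{generic} type.
\end{itemize}
We use the following classification \cite[Theorems 1.4 and 1.6]{FMS}, which assumes no bilinear form. \emph{Two distinct axes $a_0,a_1$ generate one of $2B$, $3C(\xi)$, $3C(\eta)$, $3A$ in case {\rm(G)}. In case {\rm(M)} they generate one of these or one of $4A$, $4B$, $5A$, $6A$.} In particular $\varphi_a(b)=\varphi_b(a)$ for all axes $a,b$.

\begin{theorem}\label{T1}
Assume {\rm(M)} or {\rm(G)}, and let $a,b$ be axes of $M$. Then
\[
\varphi_a(by)=\varphi_b(ay)\qquad\text{for all }y\in M .
\]
In particular, $\varphi_a(bc)$ is symmetric in any three axes $a,b,c$. Moreover, the subalgebra generated by $a$ and $b$ has a complement in $M$ that is stable under multiplication by $a$ and $b$.
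\end{theorem}

\begin{theorem}\label{T2}
Assume {\rm(M)} or {\rm(G)}. Every nonzero $1$-closed axial algebra of Monster type $(\xi,\eta)$ has a unique Frobenius form such that $(a,a)=1$ for every axis $a$.
\end{theorem}

\begin{theorem}\label{T3}
Assume {\rm(G)}. The $1$-closed axial algebras of Monster type $(\xi,\eta)$ are exactly the algebras $M_\xi(D)\oplus M_\eta(D')$, where $D$ and $D'$ are Fischer spaces. The set of all axes of such an algebra is $D\cup D'$.
\end{theorem}

\begin{note}
The form on a simple $1$-closed algebra is nondegenerate, since its radical is an ideal. The dimension of the algebra is therefore the rank of the matrix $(\varphi_a(b))$ on a spanning set of axes. This matrix depends only on which $2$-generated algebra each pair generates.
\end{note}

\begin{note}\label{sharp}
An algebra is \emph{$2$-closed} if it is spanned by $X$ and $XX$ for some set $X$ of axes stable under its Miyamoto involutions. In case (M), Theorem \ref{T2} fails if ``$1$-closed'' is weakened to ``$2$-closed''. An example is given in Section \ref{example}.
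\end{note}

\begin{note}
We do not settle \cite[Problem 5.16]{GS} for the other special types or in positive characteristic, and we do not classify the $1$-closed algebras in case (M).
\end{note}

We now outline the proof, with the notation of Section \ref{pair}. By \eqref{diff}, the identity of Theorem \ref{T1} for $a_0,a_1$ says that $t_0=t_1$. Steps 1--5 prove this, the case $a=b$ being trivial.

\begin{step}\label{s1}
\sl If $B=2B$, then $a_0f_1=a_1f_0=0$. If $B=3C(\xi)$, then exactly one $g\in M^*$ is fixed by $\tau_0,\tau_1$ and satisfies $wg=g$ and $g(w)=1$. For this $g$,
\[
a_0f_1=a_1f_0=\tfrac\xi2(f_0+f_1-g).
\]
\end{step}

\begin{step}\label{s2}
\sl If $B=3C(\eta)$ or $3A$, then all $t_i$ are equal.
\end{step}

\begin{step}\label{s3}
\sl If $B=4B$ or $6A$, then all $t_i$ are equal.
\end{step}

\begin{step}\label{s4}
\sl If $B=5A$, then all $t_i$ are equal.
\end{step}

\begin{step}\label{s5}
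\sl If $B=4A$, then all $t_i$ are equal.
\end{step}

\begin{step}\label{s6}
\sl The complement in Theorem \ref{T1} and the form in Theorem \ref{T2} exist.
\end{step}

\begin{step}\label{s7}
\sl In case {\rm(G)}, the axes of a $1$-closed algebra form a basis, and they multiply as in Theorem \ref{T3}.
\end{step}

\section{Proof of the theorems}

An argument that uses only the multiplication of $B$ and Section 2 remains valid after a shift of all indices. We use this freely. It does not require the shift to extend to an automorphism of $M$.

\subsection{Proof of Step \ref{s1}}

The case $2B$ is Lemma \ref{dual}(2).

Let $B=3C(\xi)$. Here we follow the idea of \cite{HSS} inside a fixed subalgebra. The involutions $\tau_0,\tau_1$ fix $B$ pointwise, so they commute and generate a finite group $H$. The $H$-fixed functionals on $M$ may be identified with the functionals on the fixed subalgebra $M^H$. This identification respects multiplication by elements of $M^H$.

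Both $\sigma_{a_0}$ and $\sigma_{a_1}$ restrict to automorphisms of $M^H$, and $\sigma_{a_0}(a_1)=w=\sigma_{a_1}(a_0)$. Hence $w$ acts semisimply on $M^H$, with $1$-eigenspace $\F w$. This proves that $g$ exists and is unique, and that $g=\sigma_{a_0}f_1=\sigma_{a_1}f_0$.

The components of $f_1$ in $M^*(a_0,1)$ and $M^*(a_0,\xi)$ are therefore $\frac\xi2f_0$ and $\frac12(f_1-g)$. This gives the formula for $a_0f_1$, and that for $a_1f_0$ follows by symmetry.

\subsection{Proof of Step \ref{s2}}

In $3C(\eta)$, the element $a_1+a_2-\eta a_0$ lies in $M(a_0,0)$, so it annihilates $f_0$. This says that
\[
t_1+t_2=-\eta(f_0+f_1+f_2).
\]
The right side is unchanged by a shift, so $t_0=t_1=t_2$.

Let $B=3A$. We have $k_0+k_1+k_2=0$, so $k_0=-\frac12k_1+\frac12(k_0-k_2)$. The first term lies in $M^*(a_1,\xi)$, and $\tau_1$ negates the second. Thus
\[
a_1k_0=-\tfrac\xi2k_1+\tfrac\eta2(k_0-k_2).
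\]
Adding the corresponding formula for $a_2$, we find that $x=a_1+a_2$ acts on $k_0$ as $\frac12(\xi+3\eta)$.

Now $a_0x=2q+(\xi+\eta)a_0+\xi x$, and $q$ acts on $W$ as $\pi$ by Lemma \ref{central}. Lemma \ref{scalar} gives
\[
\bigl(2\pi+\xi(\xi+\eta)+\tfrac12\xi(\xi+3\eta)-2\xi\lambda\bigr)k_0=0 .
\]
On substituting $\pi$ and $\lambda$, the coefficient becomes $\frac12\xi(2\eta-1)$, which is nonzero. So all $k_i$ vanish, and Lemma \ref{key} applies.

\subsection{Proof of Step \ref{s3}}

Let $B=4B$. Step \ref{s1} attaches functionals $g$ and $g'$ to the pairs $\{a_0,a_2\}$ and $\{a_1,a_3\}$, which have the same third idempotent $w$. Both $\tau_0$ and $\tau_2$ preserve the second pair, so they fix $g'$. By uniqueness, $g'=g$.

The element $a_1+a_3+\frac14a_2-\frac1{16}a_0$ lies in $M(a_0,0)$. Applying it to $f_0$ gives
\begin{equation}\label{r4B}
t_1+t_3=\tfrac1{32}(g-f_0-f_1-f_2-f_3).
\end{equation}
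By a shift, $t_0+t_2$ has the same value. Hence $k_0=t_2-t_0=-k_2$.

It follows that $a_0$ and $a_2$ act on $k_0$ as $\frac14$. Since $\tau_1$ and $\tau_3$ negate $k_0$, the axes $a_1$ and $a_3$ act on it as $\frac1{32}$. Lemma \ref{scalar} with $x=a_2$ gives $wk_0=\frac14k_0$. So $z$ acts on $k_0$ as
\[
\tfrac12+\tfrac1{16}+\tfrac3{16}=\tfrac34,
\]
whereas $\zeta=\frac54$. By Lemma \ref{central}, $k_0=0$. The same holds for every $k_i$, and Lemma \ref{key} applies.

Let $B=6A$, and let $g_i$ be the functional attached to $\{a_i,a_{i+3}\}$, with $i$ taken modulo $3$. Both $\tau_i$ and $\tau_{i+3}$ interchange $g_{i+1}$ and $g_{i-1}$. By uniqueness, $\frac12(g_{i+1}+g_{i-1})=g_i$. So all $g_i$ are equal, say to $g$.

By Step \ref{s2}, the functional $t'=a_jf_i-\eta(f_i+f_j)$ is the same for all distinct $i,j\in\{0,2,4\}$. The element
\[
3(a_1+a_5)+a_2+a_4+\tfrac34a_3-\tfrac5{16}a_0
\]
lies in $M(a_0,0)$. Applying it to $f_0$ gives
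\begin{equation}\label{r6A}
3(t_1+t_5)=-2t'-\tfrac1{32}(f_0+f_2+f_4)-\tfrac3{32}(f_1+f_3+f_5-g).
\end{equation}
The right side is unchanged by a shift by $2$. Hence $t_1=t_3=t_5$, and likewise $t_0=t_2=t_4$.

Put $k=t_1-t_0$. Then $k_i=\pm2k$, so every $a_i$ acts on $k$ as $\frac14$. Lemma \ref{scalar} with $x=a_3$ gives $wk=\frac14k$. With $x=a_2+a_4$ it gives
\[
\tfrac5{64}k-\tfrac{135}{1024}uk=\tfrac{13}{512}k,
\]
so $uk=\frac25k$. Thus $z$ acts on $k$ as $\frac32+\frac3{16}+\frac9{40}$, whereas $\zeta=\frac32$. Therefore $k=0$.

\subsection{Proof of Step \ref{s4}}

For a sequence $c=(c_i)$ of period $5$, define
\[
(Sc)_i=c_{i+1}+c_{i-1}-c_{i+2}-c_{i-2}.
\]
Then $S^2c=5(c-\bar c)$, where $\bar c$ is the mean of $c$. The sequence $k=(k_i)$ has mean $0$.

Since $B$ has a Frobenius form, the functionals \eqref{diff} vanish on $B$, and hence so do the $k_i$. Thus $k_{i+1}+k_{i-1}$ is fixed by $\tau_i$ and vanishes at $a_i$. By Lemma \ref{dual}(1),
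\[
y_i=a_i(k_{i+1}+k_{i-1})\in M^*(a_i,\tfrac14).
\]
As $k$ has mean $0$, we also have $a_i(k_{i+2}+k_{i-2})=-y_i-\frac14k_i$.

Split $k_0$ into its fixed and negated parts under each $\tau_j$. This gives
\begin{align*}
a_{\pm1}k_0&=\tfrac12y_{\pm1}+\tfrac1{64}(k_0-k_{\pm2}),\\
a_{\pm2}k_0&=-\tfrac12y_{\pm2}-\tfrac18k_{\pm2}+\tfrac1{64}(k_0-k_{\mp1}).
\end{align*}
Add these four equations to $a_0k_0=\frac14k_0$. The left side is $zk_0=\frac{35}{32}k_0$. Using $k_2+k_{-2}=-\frac12(k_0+(Sk)_0)$ and shifting, we obtain
\[
Sy=\tfrac{45}{32}k-\tfrac18Sk .
\]
Applying $S$ gives $y-\bar y=\frac9{32}Sk-\frac18k$. Hence
\[
m_i:=y_i+\tfrac18k_i=\bar y+\tfrac9{32}(Sk)_i\in M^*(a_i,\tfrac14).
\]

Now $a_i(Sk)_i=2y_i+\frac14k_i=2m_i$. Multiplying the last display by $a_i$ therefore gives $a_i\bar y=-\frac5{16}m_i$. We sum over $i$, using $\sum_i m_i=5\bar y$ and $\bar y\in W$, and get
\[
\tfrac{35}{32}\bar y=-\tfrac{25}{16}\bar y .
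\]
So $\bar y=0$. It follows in turn that $m_i=0$, that $Sk=0$ and that $k=0$. Lemma \ref{key} completes the step.

\subsection{Proof of Step \ref{s5}}

On $W$ we have $\tau_0=\tau_2$ and $\tau_1=\tau_3$, these involutions commute, and $z$ acts as $1$. Put
\[
e=a_0+a_2,\qquad e'=a_1+a_3,\qquad p=e'+\tfrac78e-\tfrac{15}{16}z .
\]
The products in Section \ref{NS} show that $p\in M(a_0,\frac14)\cap M(a_2,\frac14)$.

Let $W^+$ be the subspace of $W$ fixed by $\tau_0$. It is stable under $a_0$, $a_2$, $e'$, $p$ and $\tau_1$. By Lemma \ref{dual}(2), $a_0$ and $a_2$ commute on $W^+$. Their joint eigenvalues are $(1,0)$ on $\F f_0$, $(0,1)$ on $\F f_2$, and otherwise pairs with entries in $\{0,\frac14\}$. So the eigenvalues of $e$ on $W^+$ lie in $\{0,\frac14,\frac12,1\}$. By symmetry, the same holds for $e'$ on the subspace fixed by $\tau_1$.

Apply Lemma \ref{dual}(3) to both $a_0$ and $a_2$. It shows that $p$ maps each of the joint eigenspaces for $(\frac14,0)$ and $(0,\frac14)$ into the other. It also shows that $p$ maps the $\frac12$-eigenspace of $e$ into the sum of the $0$- and $1$-eigenspaces, and conversely.

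\begin{claim}\label{noquarter}
The $\frac14$-eigenspace $U$ of $e$ on $W^+$ is zero.
\end{claim}
\begin{proof}
Write $U=U^+\oplus U^-$ according to the sign of $\tau_1$. On $U$, the element $d=a_0-a_2$ acts invertibly and anticommutes with both $\tau_1$ and $p$.

On $U^-$ we have $e'=\frac1{16}$, so $p=\frac1{16}+\frac7{32}-\frac{15}{16}=-\frac{21}{32}$. Hence $p=\frac{21}{32}$ on $U^+=dU^-$, and there
\[
e'=\tfrac{21}{32}-\tfrac7{32}+\tfrac{15}{16}=\tfrac{11}8 .
\]
This is not one of the possible eigenvalues of $e'$. So $U^+=0$, and then $U^-=0$.
\end{proof}

The element $a_0-a_2$ also annihilates the functionals in $W$ negated by $\tau_0$. By the claim,
\[
(a_0-a_2)f=f(a_0)f_0-f(a_2)f_2\qquad(f\in W).
\]
Take $f=f_1$. Since $f_1(a_0)=f_1(a_2)=\eta$, we obtain $t_0=t_2$. Likewise $t_1=t_3$.

Put $y=f_0+f_2$ and $y'=f_1+f_3$. Then $e'y-ey'=4(t_1-t_0)$, so the next claim completes the step.

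\begin{claim}
$e'y=ey'$.
\end{claim}
\begin{proof}
By Claim \ref{noquarter}, we can write $y'=y_1+y_{1/2}+y_0$ as a sum of eigenvectors of $e$ in $W^+$. Here $y_1=\frac1{16}y$. On $W^+$ we have $e'=p-\frac78e+\frac{15}{16}$.

Take the components of $e'y'=y'$ in the $\frac12$-eigenspace of $e$. This gives
\begin{equation}\label{A1}
p(y_1+y_0)=\tfrac12y_{1/2}.
\end{equation}
The element $p'=e+\frac78e'-\frac{15}{16}z$ is the shift of $p$, so it maps $y'$ into the $\frac12$-eigenspace of $e'$. Explicitly,
\[
p'y'=\tfrac1{16}(15y_1+7y_{1/2}-y_0).
\]
Take the components of $e'(p'y')=\frac12p'y'$ in the $\frac12$-eigenspace of $e$. This gives
\begin{equation}\label{A2}
p(15y_1-y_0)=0.
\end{equation}
Adding \eqref{A1} and \eqref{A2}, we get $py=16py_1=\frac12y_{1/2}$. Therefore
\[
e'y=py+\tfrac1{16}y=\tfrac12y_{1/2}+y_1=ey'.\qedhere
\]
\end{proof}

\subsection{Proof of Step \ref{s6}}

Let $t$ be the common value of the $t_i$, and let $W_0$ be the span of all $f_i$ and $a_jf_i$. The previous steps show that $W_0$ is spanned by the $f_i$ together with
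\begin{itemize}
\item nothing more, for $2B$ and $3C(\eta)$;
\item $g$, for $3C(\xi)$ and $4B$;
\item $t$, for $3A$, $4A$ and $5A$;
\item $g$ and $t$, for $6A$.
\end{itemize}
For $4B$ and $6A$ we use \eqref{r4B}, \eqref{r6A} and their shifts. For $5A$ we apply Step \ref{s4} also to the pair $a_0,a_2$. If $t'$ is the resulting functional, then $zf_0=\zeta f_0$ gives $2t+2t'=-\eta\sum_i f_i$. In every case $\dim W_0\le\dim B$.

Fix $i$. Modulo the span of the $f_j$, each of $g$ and $t$ is a multiple of $a_iy$, for some combination $y$ of the $f_j$ fixed by $\tau_i$. Since $a_i(a_iy)\in\xi a_iy+\F f_i$, the space $W_0$ is stable under $a_i$. Thus $W=W_0$.

The restrictions to $B$ of $f_i$ and $a_jf_i$ are $(a_i,\cdot)$ and $(a_ia_j,\cdot)$. These span $B^*$, because the $a_i$ and $a_ia_j$ span $B$ and the form on $B$ is nondegenerate. So restriction is a bijection $W\to B^*$. The annihilator of $W$ in $M$ is then a complement to $B$, and it is stable under every $a_i$. This proves Theorem \ref{T1}. (If $a=b$, take $\ker\varphi_a$.)

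Now let $M$ be $1$-closed, and let $X$ be the set of all its axes. If $\sum c_aa=0$ is a linear relation among axes, then for every $b\in X$,
\[
\sum c_a\varphi_a(b)=\varphi_b\Bigl(\sum c_aa\Bigr)=0 .
\]
As $X$ spans $M$, it follows that $\sum c_a\varphi_a=0$. Hence $(a,y)=\varphi_a(y)$ defines a symmetric bilinear form on $M$, with $(a,a)=1$.

Theorem \ref{T1} gives $(a,by)=(b,ay)$ for $a,b\in X$, and by linearity for all $a,b\in M$. So $(x,yz)$ is symmetric in $x,y,z$, and the form is a Frobenius form. It is unique because any Frobenius form satisfies $(a,y)=(a,a)\varphi_a(y)$. This proves Theorem \ref{T2}.

\subsection{Proof of Step \ref{s7}}

Assume (G). Let $M$ be $1$-closed, with the form just constructed, and let $X$ be the set of all its axes.

For a nonzero polynomial in $\xi,\eta$, let $\ord$ be the least total degree of its terms. This extends to a discrete valuation of $\F$, with ring $\cO$ and maximal ideal $\fm=\xi\cO$. The residue field is $\Q(\eta/\xi)$. In that field, a nonempty sum of nonzero squares is nonzero.

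\begin{claim}\label{lattice}
The set $X$ is a basis of $M$. Its $\cO$-span $\Lambda$ is a subring, and
\[
\Lambda=\{y\in M\mid (y,y)\in\cO\}.
\]
The images $\bar a$ of the axes are orthogonal idempotents of $\Lambda/\fm\Lambda$.
\end{claim}
\begin{proof}
For distinct axes, $(a,b)\in\{0,\frac\xi2,\frac\eta2,\lambda\}\subset\fm$. Let $y=\sum c_aa$, and let $r$ be the least value of $\ord c_a$. Then $\xi^{-2r}(y,y)$ reduces modulo $\fm$ to a nonempty sum of nonzero squares. So $\ord(y,y)=2r$. This proves that $X$ is linearly independent and gives the description of $\Lambda$.

It also shows that the leading terms of the $(y_i,y_i)$ cannot cancel in a sum. Hence, if a sum of pairwise orthogonal vectors $y_i$ lies in $\Lambda$, so does each $y_i$. We apply this to the eigenvector components of $y\in\Lambda$ with respect to an axis $a$, and obtain
\[
ay=\varphi_a(y)a+\xi y_\xi+\eta y_\eta\in\varphi_a(y)a+\fm\Lambda .
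\]
The remaining assertions follow.
\end{proof}

Consequently an idempotent $y$ with $(y,y)\in\cO$ reduces to a sum of distinct elements $\bar a$. The axes that occur are those with $(y,a)\equiv1$, and their number is congruent to $(y,y)$ modulo $\fm$.

\begin{claim}\label{third}
If two axes generate $3C(\xi)$, then the third idempotent $w$ is an axis.
\end{claim}
\begin{proof}
Since $(w,w)=1$, we have $\bar w=\bar x$ for some $x\in X$. Suppose that $w\ne x$, and write $w-x=\xi^rd$ with $d\in\Lambda\setminus\fm\Lambda$. From $w-x=w^2-x^2$ we get $\bar d=2\bar x\bar d$. This is impossible, since the eigenvalues of $\bar x$ are $0$ and $1$.
\end{proof}

Call two axes $a,c$ \emph{linked} if they generate $3C(\eta)$ or $3A$. This happens exactly when $\tau_ac\ne c$. In that case $\tau_ac=\tau_ca$, and therefore $\tau_a\tau_c\tau_a=\tau_c\tau_a\tau_c$.

\begin{claim}\label{nomix}
If the axes $a,b$ generate $3C(\xi)$, then $a$ is not linked to any axis.
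\end{claim}
\begin{proof}
By Claim \ref{third}, the three idempotents $a,b,w$ are axes, and their roles are symmetric. Their Miyamoto involutions fix all three, so they commute.

We first show that \emph{a vector negated by $\tau_a$ and fixed by $\tau_b$ is negated by $\tau_w$}. The space $Y$ of such vectors is stable under multiplication by $a$, $b$ and $w$. On $Y$, the axis $a$ acts as $\eta$, and $b$ has only the eigenvalues $0$ and $\xi$. Write
\[
2a=\xi b+(a+w-\xi b)+(a-w),
\]
where $a+w-\xi b\in M(b,0)$ and $a-w\in M(b,\xi)$. The first two terms preserve the two eigenspaces of $b$ on $Y$, and the third maps each into the other. Since $a$ acts as a scalar, $a-w$ annihilates $Y$. So $w$ acts on $Y$ as $\eta$, as required.

Suppose that $a$ is linked to $c$. If $\tau_b$ and $\tau_w$ both fixed $c$, the vector $c-\tau_ac$ would contradict what we just proved. So we may assume that $b$ is linked to $c$. Put $c'=\tau_a\tau_bc$. Then $c'\neq c$, because $\tau_ac=\tau_ca\neq\tau_cb=\tau_bc$.

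The vector $c-c'$ is a sum of two vectors, each negated by one of $\tau_a,\tau_b$ and fixed by the other. Hence $\tau_w(c-c')=c'-c$. As $X$ is a basis, $\tau_wc=c'$. So $w$ is linked to $c$, and $\tau_c$ interchanges the distinct axes $w$ and $c'$. On the other hand, $c'=\tau_a\tau_cb$, so
\[
\tau_cc'=\tau_c\tau_a\tau_cb=\tau_a\tau_c\tau_ab=\tau_a\tau_cb=c' .
\]
This is a contradiction.
\end{proof}

\begin{claim}
No two axes generate $3A$.
\end{claim}
\begin{proof}
Suppose that $a_0,a_1$ do, and let $E=q/\pi$ be the identity of the subalgebra they generate. We have $(E,a_i)=1$ and $(E,a_0a_1)=\lambda$. The formula for $a_0a_1$ then gives
\[
\pi(E,E)=\lambda-\tfrac12(3\xi+\eta).
\]
Modulo $\fm^2$ we have $\lambda\equiv\frac14(\xi+2\eta)$ and $\pi\equiv-\frac14\xi$. Hence $(E,E)\equiv5$ modulo $\fm$.

Thus $\bar E=\bar a_0+\bar a_1+\bar a_2+\bar x+\bar x'$ for two further axes $x,x'$. The group $\langle\tau_0,\tau_1\rangle$ fixes $E$, so it acts on $\{x,x'\}$. The involutions $\tau_0,\tau_1,\tau_2$ are conjugate in this group, so they induce the same permutation of $\{x,x'\}$. If they interchanged $x$ and $x'$, then $a_0=\tau_xx'=a_1$, which is false.

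So no $a_i$ is linked to $x$. By Claim \ref{nomix}, $a_ix=0$ for all $i$. Then $x$ is orthogonal to the $a_i$ and to $a_0a_1$, and hence to $E$. This contradicts $(E,x)\equiv1$.
\end{proof}

Let $D'$ be the set of axes linked to some axis, and let $D=X\setminus D'$. By the last three claims, $DD'=0$. Two distinct axes of $D'$ either have product zero or generate $3C(\eta)$, with third axis in $D'$. Two distinct axes of $D$ either have product zero or generate $3C(\xi)$, with third axis in $D$.

Take these triples as lines. For $a\in D'$, the permutation of $D'$ required in the definition of a Fischer space is induced by the automorphism $\tau_a$. For $a\in D$ we have $\tau_a=1$, so $\sigma_a$ is an automorphism of $M$, and it induces the required permutation of $D$. Thus $D$ and $D'$ are Fischer spaces, and
\[
M=M_\xi(D)\oplus M_\eta(D').
\]
The converse was noted in Section 3. Since the set of all axes is a basis, it coincides with any spanning set of axes. This proves Theorem \ref{T3}.

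\subsection{The example for Note \ref{sharp}}\label{example}

We start from an algebra modelled on the weight two space of the lattice vertex operator algebra $V_L^+$ for $L=A_2\otimes A_2$, with its Ising vectors (cf.\ \cite{DLMN}). We then change one product.

Let $V$ be a quadratic plane spanned by unit vectors $r_1,r_2,r_3$ with sum zero. For a cell $P=(i,j)$ of a $3\times3$ grid, put $r_P=r_i\otimes r_j$. We call the rows and columns of the grid lines. Let $J$ be the Jordan algebra of self-adjoint operators on $V\otimes V$, and let $e_P\in J$ be the orthogonal projection onto $\F r_P$. On $J\oplus\bigoplus_P\F v_P$ define
\[
xv_P=(xr_P,r_P)v_P\quad(x\in J),\qquad v_P^2=e_P,\qquad v_Pv_Q=-\tfrac14v_R
\]
for each line $\{P,Q,R\}$, and $v_Pv_Q=0$ if $P,Q$ are not collinear. The trace form on $J$, extended so that the $v_P$ are orthonormal and orthogonal to $J$, is a Frobenius form.

Let $a=\frac12(e_P+\epsilon v_P)$ with $\epsilon=\pm1$. This is an idempotent with the following eigenvectors.
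\begin{itemize}
\item Eigenvalue $0$: $e_P-\epsilon v_P$, the space $J(e_P,0)$, and $v_Q+\epsilon v_R$ for each line $\{P,Q,R\}$.
\item Eigenvalue $\frac14$: the space $J(e_P,\frac12)$, and $v_Q-\epsilon v_R$ for each line $\{P,Q,R\}$.
\item Eigenvalue $\frac1{32}$: the four $v_T$ with $T$ not collinear with $P$.
\end{itemize}
Each line contains an even number of the cells $T$, so $\tau_a$ is an automorphism. On its fixed subalgebra, $\sigma_a$ conjugates $J$ by the reflection in $r_P$, fixes $v_P$, and interchanges $v_Q$ with $\epsilon v_R$. This is also an automorphism. Finally, the Frobenius form shows that a product of two $0$-eigenvectors is orthogonal to $a$. So $a$ is an axis of type $(\frac14,\frac1{32})$.

Let $X$ consist of the twelve such axes with $P$ in the first two columns, and let $P_1,P_2,P_3$ be the cells of the third column. Redefine $v_{P_1}v_{P_2}=0$, keeping all other products. For $a\in X$, multiplication by $a$ is unchanged and $\tau_a$ is still an automorphism. Its fixed subalgebra contains only one of the $v_{P_i}$, so that subalgebra is unchanged too. Hence $X$ still consists of axes, and it is stable under their Miyamoto involutions.

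The four $r_P$ with $P\in\{1,2\}^2$ form a basis of $V\otimes V$, and their inner products are nonzero. So the corresponding $e_P$ and their products span $J$. Each $v_{P_i}$ is a multiple of the product of the other two vectors in its row. The new algebra is therefore $2$-closed.

Suppose that $\langle\,,\rangle$ is an associative bilinear form on it. For $a,b\in X$ over different cells we have $\varphi_a(b)=\varphi_b(a)\neq0$ and $\langle a,b\rangle=\langle b,a\rangle$. So $\langle a,a\rangle$ has the same value $\kappa$ for all $a\in X$. Let $\{P_1,Q,R\}$ be the row of $P_1$. Then
\[
\langle v_{P_1},v_{P_1}\rangle=-4\langle v_Qv_R,v_{P_1}\rangle=\langle v_Q,v_Q\rangle=2\kappa,
\]
since $v_Q$ is a difference of two axes in $X$ with product zero. But also
\[
\langle v_{P_1},v_{P_1}\rangle=-4\langle v_{P_1},v_{P_2}v_{P_3}\rangle=-4\langle v_{P_1}v_{P_2},v_{P_3}\rangle=0 .
\]
Hence $\kappa=0$. The left radical of the form is then an ideal containing $X$, so the form is zero.

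\end{document}
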